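\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tcov}{\tau_{\mathrm{cov}}}
\newcommand{\TV}[1]{\lVert #1\rVert_{\mathrm{TV}}}

\begin{document}

\title{Relaxation and mixing of periodic event-chain Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{event-chain Monte Carlo, true self-avoiding walk, relaxation time, mixing time}

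\begin{abstract}
We study event-chain Monte Carlo for $N$ particles on a circle, with a convex nearest-neighbor potential or with hard cores, when the factor field equals the pressure. We prove that its relaxation time is of order $N^{3/2}$. This confirms the dynamical exponent predicted by Lei, Krauth and Maggs. For the self-repellent random walk on the cycle it matches the lower bound of Eberle and L\"orler. We also determine the mixing time from every initial state up to an error $O(N^{3/2})$, and deduce cutoff at time $N^2/2$ for hard rods. The proof adapts the gluing technique of Aggarwal, Corwin and Schmid: two overlapping patches of the full-space dynamics are enough to erase the initial state on the circle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Preface}

Reversible local Markov chains explore their state space diffusively. For $N$ particles in one dimension, heat bath dynamics needs of order $N^3\log N$ single-particle updates to reach equilibrium \cite{RW,CLL}. It has been known since \cite{CLP,DHN} that one can do much better by adding an auxiliary variable and giving up reversibility. \emph{Event-chain Monte Carlo} carries out this idea for particle systems. One active particle moves forward until another particle vetoes the motion, and that particle then becomes active. The algorithm was introduced for hard spheres in \cite{BKW} and extended to general potentials in \cite{PdW,MKK}. It was the main tool in the numerical determination of how hard disks melt \cite{BK}.

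The speed of the algorithm has been studied most closely for particles on a circle. A point of comparison is the totally asymmetric simple exclusion process (TASEP), which at positive density mixes after order $N^{5/2}$ moves \cite{SS}. For hard rods, Lei and Krauth \cite{LK} proved that an event-chain algorithm mixes after order $N^2\log N$ events, and a variant after order $N^2$ events. Lei, Krauth and Maggs \cite{LKM} then added a linear term, the \emph{factor field}, to the pair potential. This changes the algorithm but not the equilibrium. When the factor field equals the pressure, their simulations gave an autocorrelation time of only $N^{3/2}$ events, that is, a dynamical exponent $1/2$. The same scaling was observed for the harmonic chain \cite{Kra}.

Maggs \cite{Mag} explained this exponent by viewing the label of the active particle as a \emph{true self-avoiding walk} \cite{APP}, with the particle displacements as its local times. On $\Z$, several such walks are well understood through the Ray--Knight method of T\'oth \cite{Toth}; see \cite{TV} for continuous time and \cite{TW} for the continuum process. They travel a distance $t^{2/3}$ in time $t$, so they should cross a circle of length $N$ in time $N^{3/2}$. The Ray--Knight method relies on the fact that a walk on $\Z$ can only return to an edge from the side on which it left. This fails on the circle as soon as the walk winds around.

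The evidence on the circle has accordingly been mixed. Essler and Krauth \cite{EK} introduced a lattice version of the algorithm, the lifted TASEP. Their simulations again gave $N^{3/2}$, but the Bethe ansatz gave an inverse spectral gap of order $N^2$; see \cite{METK} for a discussion of this discrepancy. For the harmonic chain, Eberle and L\"orler \cite{EL} proved that the relaxation time is at least of order $N^{3/2}$, and at most of order $N^2$ for a modified dynamics. To our knowledge, no upper bound of smaller order than $N^2$ has been proved for any of these models.

In this paper we show that $N^{3/2}$ is correct. Our approach comes from the work of Aggarwal, Corwin and Schmid \cite{ACS} on the Kardar--Parisi--Zhang class. They construct the periodic directed landscape without using any periodic exact solvability, by gluing patches of full-space models. We use gluing to bring the Ray--Knight method to the circle. In this way we:
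\begin{itemize}[leftmargin=*]
\item Determine the order of the relaxation time, for all finite convex potentials and for hard rods;
\item Determine the mixing time from every initial state, up to an error $O(N^{3/2})$;
\item Prove cutoff for hard rods.
\end{itemize}
We also exhibit a slow mode of the lifted TASEP which lives for $N^2$ steps and is caused by the lattice.

\subsection{Overview of main results}

Throughout, $f=e^{-U}$ is a probability density on $\R$ with mean zero, and we are in one of two cases.
\begin{itemize}
\item[(S)] \emph{Soft potentials:} $U\colon\R\to\R$ is convex.
\item[(H)] \emph{Hard rods:} $U(g)=g+1$ for $g\geq-1$, and $U(g)=\infty$ for $g<-1$.
\end{itemize}
A configuration is a function $h\colon\Z/N\Z\to\R$, where $h(i)$ is the displacement of particle $i$ from an equally spaced arrangement. We call $h(i)$ a \textbf{height} and $g(i):=h(i+1)-h(i)$ a \textbf{gap}. In case (H) we require $g\geq -1$. The gaps sum to zero, so a linear term in $U$ does not affect the Gibbs measure. The assumption that $f$ has mean zero fixes this linear term, and is the condition that the factor field equals the pressure.

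The \textbf{periodic event chain} is the Markov process $(h_t,X_t)_{t\geq0}$ in which the height at site $X_t$ grows at unit speed while all other heights stay fixed. The \textbf{walker} $X_t\in\Z/N\Z$ jumps
\begin{equation}\label{eq:rates}
i\to i+1\ \text{ at rate }\ \big(-U'(g_t(i))\big)_+,\qquad
i\to i-1\ \text{ at rate }\ \big(U'(g_t(i-1))\big)_+ .
\end{equation}
In case (H), the first jump occurs as soon as $g_t(i)=-1$, and the second has rate $1$. For the harmonic chain, where $f$ is the standard Gaussian density, the walker jumps from $i$ to a neighbor $j$ at rate $(h_t(i)-h_t(j))_+$. This is the self-repellent random walk of \cite{EL}.

The sum of the heights grows deterministically,
\begin{equation}\label{eq:clock}
\sum_i h_t(i)=\sum_i h_0(i)+t ,
\end{equation}
so we study the process $Z_t:=(g_t,X_t)$, with semigroup $P_t$. Under its invariant measure $\mu$, the gaps are i.i.d.\ with density $f$ conditioned to sum to zero, and the walker is independent and uniform. The \textbf{relaxation time} is
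\[
\trel:=\inf\big\{t\geq 0\colon \lVert P_t\varphi\rVert_{L^2(\mu)}\leq e^{-1}\lVert\varphi\rVert_{L^2(\mu)}\text{ for all }\varphi\in L^2(\mu)\text{ with mean zero}\big\}.
\]

\begin{thmalpha}\label{thm:A}
There exist $c,C>0$, depending only on $U$, such that for all $N$ large enough,
\[
cN^{3/2}\leq\trel\leq CN^{3/2}.
\]
The same bounds hold for the largest autocorrelation time
$\sup_{\varphi}\int_0^\infty|\mathrm{Corr}_\mu(\varphi(Z_0),\varphi(Z_t))|\,dt$,
where the supremum is over all non-constant $\varphi\in L^2(\mu)$.
\end{thmalpha}

The lower bound is elementary and holds for every stationary dynamics whose particles move with total speed one. The content of the theorem is that the event chain attains it.

For a state $z$, let $d_z(t):=\TV{P_t(z,\cdot)-\mu}$ and $\tmix(z,\varepsilon):=\inf\{t\colon d_z(t)\leq\varepsilon\}$. The \textbf{volume} of $z$ is
\[
V(z):=\sum_{i}\Big(\max_j h(j)-h(i)\Big),
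\]
which depends only on the gaps. Under $\mu$ it is of order $N^{3/2}$.

\begin{thmalpha}\label{thm:B}
There exist $c,C>0$ such that for all $N$ large enough, all states $z$ and all $s\geq0$,
\begin{equation}\label{eq:B}
d_z\big(V(z)+sN^{3/2}\big)\leq Ce^{-cs}.
\end{equation}
Moreover, for each $\varepsilon\in(0,1)$ there exist $c_\varepsilon,C_\varepsilon>0$ such that for all $N$ large enough and all $z$,
\[
\big|\tmix(z,\varepsilon)-V(z)\big|\leq C_\varepsilon N^{3/2}
\qquad\text{and}\qquad \tmix(z,\varepsilon)\geq c_\varepsilon N^{3/2}.
\]
\end{thmalpha}

In particular, the mixing time is of order $N^{3/2}$ from the flat state and from a typical state. For hard rods the volume is bounded, and we obtain cutoff.

\begin{thmalpha}\label{thm:C}
In case \textup{(H)}, for each $\varepsilon\in(0,1)$ we have $\sup_z\tmix(z,\varepsilon)=\frac12N^2+O(N^{3/2})$.
\end{thmalpha}

\subsection{Further directions}

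We do not treat factor fields different from the pressure. There the walker has a drift, and \cite{EK} suggests the time scale $N^{5/2}$. It would be interesting to know whether the periodic directed landscape of \cite{ACS} appears in that regime. In our regime, one expects $d_z(sN^{3/2})$ to converge, for convergent initial data, to a profile described by a periodic version of the process in \cite{TW}. For the lifted TASEP we prove only a lower bound (Proposition~\ref{pro:lifted}). Interactions beyond nearest neighbors would need a new full-space input.

\subsection{Gluing method}

The method of \cite{ACS} has three ingredients. The circle is covered by two overlapping patches. On each patch, the periodic model is coupled with a full-space model. A finite speed of propagation estimate shows that the ends of a patch are not felt. We keep this architecture, but each step changes, since we need two copies of the process to agree exactly.

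On $\Z$, the event chain is built from independent staircases, one for each edge. This decomposition is due to \cite{Toth,TV}. Composing the staircases gives paths, which we call threads; they are the analogs of the coalescing lines in \cite{TW}. When the height at the origin reaches a given level, the height profile follows the threads started from that level. Far above the initial profile, a thread is a random walk and does not depend on the initial state.

We cut the circle opposite to the origin and let two copies of the process share such a random walk on $80\%$ of the circle. If neither walker reaches the cut, both copies are full-space event chains, and they end up with the same heights on this arc. We then move the cut into the arc of agreement and repeat at a higher level. The second patch covers all remaining discrepancies, so the two copies reach the same state. By \eqref{eq:clock}, they do so at the same time. Thus the slabs of time in \cite{ACS} become slabs of height, of thickness of order $\sqrt N$. The bounds on geodesics and second class particles in \cite{ACS} are replaced by Proposition~\ref{pro:speed}, which keeps the walker away from a cut with positive probability, however rough the initial profile is.

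For the relaxation time, we must also control states of large volume, in which the walker is trapped in a valley for a long time. This trapping is described in \cite{METK}. We show that such trajectories are very unlikely either forward or backward in time, and therefore contribute little to the operator norm.

\subsection{Organization of the paper}

Section~\ref{sec:full} treats the full-space event chain. Section~\ref{sec:glue} carries out the gluing and proves Theorems~\ref{thm:B} and~\ref{thm:C}. Section~\ref{sec:rel} proves Theorem~\ref{thm:A} and discusses the lifted TASEP. Proposition~\ref{pro:speed} is proved in the appendix.

\subsection{Notation}

Constants $c,C>0$ depend only on $U$ and may vary between occurrences. Further dependence is shown by a subscript, and $N$ is always large in terms of such parameters. Intervals of sites are intervals of integers. We fix a minimizer $m$ of $U$. An \textbf{$f$-walk} is a random walk with increments of density $f$. Since $f$ is log-concave, it is bounded and has exponential tails. Hence Doob's inequality shows that an $f$-walk $S$ started from $0$ satisfies
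\begin{equation}\label{eq:doob}
\P\Big(\max_{i\leq w}|S_i|>r\Big)\leq Ce^{-cr/\sqrt w}\qquad\text{for all } w\geq1,\ r\geq0 .
\end{equation}

\section{The full-space event chain}\label{sec:full}

The \textbf{full-space event chain} is defined by \eqref{eq:rates} with sites in $\Z$. We only ever run it until the walker leaves a bounded interval. In this section, the initial state $(h_0,X_0)$ is arbitrary and deterministic.

\subsection{Staircases}

\begin{definition}
A \textbf{staircase} from $(p,q)\in\R^2$ is a path that starts at $(p,q)$ in a prescribed direction and moves alternately right and up. Its gap at the point $(x,y)$ is $y-x$. While moving right at gap $g$, it turns at rate $(-U'(g))_+$ per unit length; in case \textup{(H)} it turns when $g=-1$. While moving up at gap $g$, it turns at rate $(U'(g))_+$.
\end{definition}

Let $\Gamma_i$, $i\in\Z$, be independent staircases from $(h_0(i),h_0(i+1))$. Here $\Gamma_i$ starts rightward if $i\geq X_0$, and upward if $i<X_0$. While the walker is at $i$, we move right along $\Gamma_i$ and up along $\Gamma_{i-1}$. When one of these two staircases turns, the walker crosses the corresponding edge. The walker changes its side of an edge only by crossing it, so the directions remain consistent. The jump rates are those in \eqref{eq:rates}. This constructs the full-space event chain, and
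\begin{equation}\label{eq:onstair}
(h_t(i),h_t(i+1))\in\Gamma_i\qquad\text{for all $i$ and $t$.}
\end{equation}

Let $A,B\geq0$ be independent, with
\[
\P(A>r)=\frac{f(m+r)}{f(m)},\qquad \P(B>r)=\frac{f(m-r)}{f(m)}\qquad\text{for } r>0.
\]
Both have exponential tails, and $A$ has a density. A vertical segment that starts at gap $g$ ends at gap $\max(g,m)+A'$. The \textbf{overshoot} $A'$ has the law of $A$ if $g\leq m$, and by log-concavity it is always stochastically smaller than $A$. Likewise, a horizontal segment ends at gap $\min(g,m)-B'$, with $B'$ stochastically smaller than $B$. After the first segment, the overshoots are independent copies of $A$ and $B$.

For a staircase from $(p,q)$ and $x\geq p$, let $\Phi(x)$ be the largest $y$ such that $(x,y)$ lies on the staircase. The function $\Phi$ is nondecreasing. We call $x$ \textbf{regular} if there is only one such $y$.

\begin{lemma}\label{lem:edge}
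Let $H=\max(p,q)$, $x\geq p$ and $r\geq0$. For either initial direction:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The law of $\Phi(x)-x$ is within total variation distance $Ce^{-c(x-H)}$ of $f$. If $x>H+1$, then $x$ is almost surely regular.
\item $\P(\Phi(x)>\max(x,q)+r)\leq Ce^{-cr}$.
\end{enumerate}
If the staircase starts upward, then also:
\begin{enumerate}[label=\textup{(\roman*)},resume]
\item $\P(\Phi(x)<x-r)\leq Ce^{-cr}$ and $\E[\Phi(x)-x]\geq-Ce^{-c(x-H)_+}$. If $x>p$, then $x$ is almost surely regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the first abscissa at which a horizontal segment has gap $m$. For an upward start, $\tau=\max(p,q-m)+A'$. For a rightward start, $\tau=q-m$ if $q-p\geq m$, and $\tau=p+B'+A$ otherwise. In all cases, $\P(\tau>H+r)\leq Ce^{-cr}$.

From $\tau$ on, the process $G(x):=\Phi(x)-x$ is regenerative. In one cycle it descends at unit speed from $m$ to $m-B$, jumps to $m+A$, and descends back to $m$. It visits a level $g$ during a cycle with probability $f(g)/f(m)$, so its stationary density is $f$. The cycle length $A+B$ has a density and an exponential moment. A regenerative process with these two properties converges to its stationary law exponentially fast in total variation; see \cite[Section VII.2]{Asm}. With the tail bound on $\tau$, this gives the first part of (i).

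The cycle covering a fixed $x\geq\tau$ has length larger than $r$ with probability at most $Ce^{-cr}$, since the renewal measure of unit intervals is bounded. This bounds both tails of $G(x)$ on $\{\tau\leq x\}$. For $x<\tau$, we have $\Phi(x)\leq\max(q,x+m)+A'$, where $A'$ is the first vertical overshoot. For an upward start we also have $G(x)\geq m$ when $x<\tau$. This proves (ii) and the tail bound in (iii). The bound on the mean follows from this tail bound if $x\leq H$. If $x>H$, it follows from (i), because $G(x)$ then has uniformly exponential tails on both sides and $f$ has mean zero.

Finally, $x$ is regular unless a vertical segment has abscissa $x$. The abscissa of each vertical segment after the first has no atoms, since it contains a vertical overshoot as an independent summand. The first one lies at $p$ for an upward start. For a rightward start, its abscissa has no atoms in case (S), and equals $q+1$ in case (H).
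\end{proof}

\subsection{Threads}

Write $\Phi_i$ for the function associated with $\Gamma_i$, and $H_i:=\max(h_0(i),h_0(i+1))$.

\begin{definition}
Given a site $a$ and a number $y_a\geq h_0(a)$, the \textbf{right thread} from $(a,y_a)$ is the sequence defined by $y_{i+1}:=\Phi_i(y_i)$ for $i\geq a$.
\end{definition}

\textbf{Left threads} are defined in the same way, with the two coordinates of the staircases exchanged. All results of this section have mirror images for left threads, with $f(-\,\cdot)$ in place of $f$ and with the same proofs. We use them without further comment.

By \eqref{eq:onstair} and the monotonicity of staircases, for all $t$ and all $b\geq a$,
\begin{equation}\label{eq:upper}
h_t(a)\leq y_a\quad\Longrightarrow\quad h_t(b)\leq y_b .
\end{equation}
If $y_i$ is regular for $\Gamma_i$ for all $a\leq i<b$, then also
\begin{equation}\label{eq:lower}
h_t(a)\geq y_a\quad\Longrightarrow\quad h_t(b)\geq y_b .
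\end{equation}
Since $y_i$ is independent of $\Gamma_i$, Lemma~\ref{lem:edge} provides this regularity whenever we need it.

\begin{lemma}\label{lem:free}
Fix $(a,y_a)$. The staircases can be constructed together with i.i.d.\ variables $\xi_i$ of density $f$, so that for all $i\geq a$ and $\delta>0$,
\begin{equation}\label{eq:free}
\P\big(y_i\geq H_i+\delta,\ y_{i+1}-y_i\neq\xi_i\big)\leq Ce^{-c\delta}.
\end{equation}
Consequently, if $h_0\leq H$ on $[a,a+w]$ and $y_a\geq H+2\delta$, then
\begin{equation}\label{eq:flat}
\P\Big(\max_{a\leq i\leq a+w}|y_i-y_a|>\delta/2\Big)\leq Ce^{-c\delta/\sqrt w}.
\end{equation}
\end{lemma}

\begin{proof}
Given $y_i$, sample $(\Gamma_i,\xi_i)$ so that $\Phi_i(y_i)-y_i=\xi_i$ with maximal probability. Then \eqref{eq:free} follows from Lemma~\ref{lem:edge}(i). By \eqref{eq:doob} and \eqref{eq:free}, the probability in \eqref{eq:flat} is at most $Ce^{-c\delta/\sqrt w}+Cwe^{-c\delta}$. We may assume that $w\leq\delta^2$, and then the second term can be absorbed in the first.
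\end{proof}

\subsection{Finite speed of propagation}

The next result says that, with positive probability, the walker must deposit a layer of thickness of order $\sqrt N$ before it can reach a distant high site. Nothing is assumed about the profile in between, apart from an upper bound.

\begin{proposition}\label{pro:speed}
For every $K\geq1$ there exists $c_K>0$ with the following property. Let $a<b\leq X_0$ with $N/20\leq b-a\leq N$. Suppose that $h_0\leq M$ on $[a,b]$ and $h_0(a)\geq M-K\sqrt N$. Then there is an event of probability at least $c_K$, determined by $\Gamma_a,\dots,\Gamma_{b-1}$, on which the walker does not visit $a$ as long as $h_t(b)<M+K\sqrt N$.
\end{proposition}

We defer the proof to Appendix~\ref{sec:app}.

\section{Gluing and the mixing time}\label{sec:glue}

\subsection{The periodic event chain in equilibrium}

We first collect some standard facts. Part (i) below is the usual skew reversibility of the algorithm; compare \cite{MKK}.

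\begin{lemma}\label{lem:eq}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The measure $\mu$ is invariant. If $Z_0\sim\mu$, then the \textbf{reversed trajectory} $\big(-h_{t-s}(-\,\cdot),-X_{t-s}\big)_{s\in[0,t]}$ is again a periodic event chain started from $\mu$, up to its values at jump times.
\item $\mu(V>KN^{3/2})\leq Ce^{-cK}$ for all $K\geq0$.
\item Let $\varphi_0:=\sum_ih(i)\cos(2\pi i/N)$, which is a function of the gaps. Under $\mu$ it has mean zero, and $N^{-3/2}\varphi_0$ converges in law to a nondegenerate Gaussian.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In case (S), the density of a trajectory is proportional to the product of three factors. These are the initial weight $\exp(-\sum_iU(g_0(i)))$, the rates of the jumps made, and $e^{-I}$, where $I$ is the sum over $i$ of the total increase of $s\mapsto U(g_s(i))$. Reversal preserves Lebesgue measure and the rates of the jumps, and it exchanges total increase with total decrease. These two differ by the change in energy, so the density is preserved. Case (H) is the limit of the potentials $\max(g+1,-k(g+1))$ as $k\to\infty$; the mean of $f$ plays no role in this argument.

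(ii) By the local central limit theorem, any $\lceil N/2\rceil$ consecutive gaps have density at most $C$ with respect to i.i.d.\ gaps. Now use $V\leq N(\max h-\min h)$ and \eqref{eq:doob}.

(iii) The mean vanishes by rotation invariance. The convergence follows from Donsker's theorem for random walk bridges.
\end{proof}

\subsection{Comparison with the full-space event chain}

Let $\tcov$ be the first time by which the walker has visited all $N$ sites. We call $\max_ih_t(i)$ the \textbf{top} at time $t$. It is continuous and nondecreasing, and it tends to infinity by \eqref{eq:clock}.

\begin{lemma}\label{lem:patch}
Start a full-space event chain from the periodic extension of $(h_0,X_0)$. It can be coupled with the periodic event chain so that, up to time $\tcov$, the walkers agree modulo $N$ and the heights agree at the sites visited by the full-space walker. Moreover, if $h_0\leq M$, then for all $K\geq 1$,
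\begin{equation}\label{eq:cap}
\P\big(\max h_{\tcov}>M+K\sqrt N\big)\leq Ce^{-cK}.
\end{equation}
In particular, $\tcov<\infty$ almost surely.
\end{lemma}

\begin{proof}
As long as at most $N-1$ sites of $\Z$ have been visited, they are distinct modulo $N$. Their two outer neighbors project to unvisited sites of the circle. So the two processes have the same jump rates until $\tcov$, which gives the coupling.

Take $X_0=0$. Up to $\tcov$, the full-space walker stays in $(-N,N)$, so the height at $-N$ remains at most $M$. By \eqref{eq:upper}, the heights lie below the right thread from $(-N,M+K\sqrt N/2)$. Apply \eqref{eq:flat} with $w=2N$ and $\delta=K\sqrt N/4$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $K\geq1$, and let $u,z$ be sites of the circle at distance at least $N/5$. Suppose that $X_0=u$, $h_0\leq M$ and $h_0(z)\geq M-K\sqrt N$. Then with probability at least $c_K$, the height at $u$ is at least $M+K\sqrt N$ when the walker first visits $z$.
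\end{lemma}

\begin{proof}
The walker visits $z$ no later than $\tcov$, so Lemma~\ref{lem:patch} applies. Use Proposition~\ref{pro:speed} and its mirror image for the two lifts of $z$ that are nearest to $u$. The two events involve disjoint sets of staircases, so they are independent.
\end{proof}

\subsection{The patched coupling}

We now couple two periodic event chains in a sequence of steps. In each step, conditionally on the past of both copies, each copy runs as an event chain from its current state up to a stopping time. The two stopping times need not be equal. Each step uses fresh staircases. By the strong Markov property, each of the two concatenated trajectories is a periodic event chain.

\begin{proposition}\label{pro:couple}
There exist $K_0,c_0>0$ with the following property. Consider two periodic event chains whose initial tops are at most $M$. They can be coupled and stopped so that both tops remain at most $M+K_0\sqrt N$ and, with probability at least $c_0$, they stop with the same heights and the same walker position.
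\end{proposition}

\begin{proof}
We describe a scenario of probability at least $c_0$ in which both tops stay below $M+K_0\sqrt N$. We stop the construction if a step fails, and we stop a copy if its top reaches $M+K_0\sqrt N$.

\emph{Step 1: Preparing a cut.} Run each copy until its top equals $M$, and let $z,z'$ be sites where the two tops are attained. Choose a site $u$ at distance at least $N/5$ from both, and rotate the labels so that $u=\lfloor N/2\rfloor$.

Run the first copy until its walker visits $u$, then until it visits $z$, and then until it visits $0$. By \eqref{eq:cap}, for a suitable $K_1$, the top after the first run is at most $M+K_1\sqrt N$ with probability at least $1/2$. Since the height at $z$ is at least $M$, Lemma~\ref{lem:cross} then shows that $h(u)\geq M$ after the second run, with total probability at least some $c_1>0$. By \eqref{eq:cap} again, we can choose $K_2\geq4$ so that the top after the third run exceeds $M_1:=M+K_2\sqrt N$ with probability at most $c_1/2$.

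Do the same, independently, for the second copy with $z'$ in place of $z$. With probability at least $c_1^2/4$, both copies now satisfy
\begin{equation}\label{eq:ready}
X=0,\qquad h\leq M_1,\qquad h(u)\geq M_1-K_2\sqrt N .
\end{equation}

\emph{Step 2: The first patch.} Let $v:=\lfloor 2N/5\rfloor$. Run each copy until $h(0)=M_1+2\sqrt N$, or until the cover time if this is earlier. By Lemma~\ref{lem:patch}, we may generate both runs from staircases.

On $[-v,v]$, use Lemma~\ref{lem:free} to couple the left and right threads from $(0,M_1+2\sqrt N)$ in both copies with one and the same two-sided walk $(y_i)$. By Donsker's theorem and \eqref{eq:free}, with probability at least $c$ the threads of both copies equal $(y_i)$ on $[-v,v]$, and
\[
M_1+\sqrt N\leq y_i\leq M_1+3\sqrt N\qquad\text{for } |i|\leq v .
\]
On all other edges, use independent staircases. By \eqref{eq:ready}, Proposition~\ref{pro:speed} applies to $[u-N,-v]$, and its mirror image applies to $[v,u]$, in each copy. The four resulting events are independent of each other and of the previous event.

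Suppose that all five events occur. By \eqref{eq:upper}, the heights at $\pm v$ remain at most $M_1+3\sqrt N$ during this step. Hence neither walker reaches $u$ or $u-N$, and both runs end with $X=0$ and $h(0)=y_0$. By \eqref{eq:upper} and \eqref{eq:lower}, both profiles then equal $(y_i)$ on $[-v,v]$.

This has probability at least some $c_2>0$. By \eqref{eq:cap}, we can choose $K_3\geq4$ so that, with probability at least $c_2/2$, both tops are in addition at most $M_2:=M_1+K_3\sqrt N$.

\emph{Step 3: The second patch.} Let $w:=\lfloor N/5\rfloor$. We now cut the circle at $-w$ and work on $[-w,N-w]$. The two profiles agree on $[-w,0]$ and on $[N-v,N-w]$, and the height at the cut is at least $M_2-K_3\sqrt N$. Run each copy until $h(0)=M_2+2\sqrt N$, or until the cover time if this is earlier.

On $[0,N-v]$, couple the right threads from $(0,M_2+2\sqrt N)$ with a common walk, as in Step~2. On $[-w,0]$ and on $[N-v,N-w]$, use the \emph{same} staircases in both copies, and apply Proposition~\ref{pro:speed} and its mirror image there. As before, with probability at least some $c_3>0$, neither walker reaches the cut, and both runs end with $X=0$ and with equal heights on $[0,N-v]$, all at least $M_2+\sqrt N$.

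We claim that the other heights then agree as well. The final height at $N-v$ is regular for $\Gamma_{N-v}$, so it determines the number of excursions of the walker to the right of $N-v$. All these excursions are complete, as the walker is at $0$. They are determined by the staircases on $[N-v,N-w]$, which the copies share. So the profiles agree on this interval. The same argument applies to $[-w,0]$.

Finally, by \eqref{eq:cap}, we can choose $K_0$ so that the probability that a top reaches $M+K_0\sqrt N$ in this step is at most $c_3/2$.
\end{proof}

\begin{corollary}\label{cor:couple}
Consider two periodic event chains with the same initial sum of heights, and with initial tops at most $M$. They can be coupled so that for every integer $j\geq0$, with probability at least $1-(1-c_0)^j$, they coincide from a time at which their common top is at most $M+jK_0\sqrt N$.
\end{corollary}

\begin{proof}
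Repeat the coupling of Proposition~\ref{pro:couple}, raising $M$ by $K_0\sqrt N$ after each failure. At the first success, the two copies have the same heights. By \eqref{eq:clock}, they have then run for the same amount of time. Let them move together from then on.
\end{proof}

\subsection{From the patched coupling to the mixing time}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Represent two states $z,z'$ by heights with sum zero. Their tops are then $V(z)/N$ and $V(z')/N$. By \eqref{eq:clock}, the elapsed time is always at most $N$ times the top. Corollary~\ref{cor:couple} therefore gives
\[
\TV{P_t(z,\cdot)-P_t(z',\cdot)}\leq(1-c_0)^j\qquad\text{for } t\geq\max(V(z),V(z'))+jK_0N^{3/2}.
\]
Take $j=\lfloor s/(2K_0)\rfloor$, integrate over $z'\sim\mu$, and use Lemma~\ref{lem:eq}(ii) with $K=s/2$. This proves \eqref{eq:B}, and hence the upper bound on $\tmix$.

Since the top does not decrease, \eqref{eq:clock} gives $V(Z_t)\geq V(z)-t$. By Lemma~\ref{lem:eq}(ii), it follows that $d_z(t)\geq1-Ce^{-cK}$ for $t<V(z)-KN^{3/2}$. Hence $\tmix(z,\varepsilon)\geq V(z)-C_\varepsilon N^{3/2}$.

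Only one height moves at a time, so we also have
\begin{equation}\label{eq:slow}
|\varphi_0(Z_t)-\varphi_0(Z_0)|\leq t .
\end{equation}
By Lemma~\ref{lem:eq}(iii), if $c_\varepsilon$ is small, then $\varphi_0$ lies in any given interval of length $2c_\varepsilon N^{3/2}$ with $\mu$-probability less than $1-\varepsilon$. Hence $\tmix(z,\varepsilon)\geq c_\varepsilon N^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
All gaps are at least $-1$. So the site $i$ steps to the right of a highest site lies at most $i$ below the top, and $V\leq N(N-1)/2$. Equality holds when $N-1$ gaps equal $-1$. Now apply Theorem~\ref{thm:B}.
\end{proof}

\section{The relaxation time}\label{sec:rel}

Write $\lVert\cdot\rVert$ for the norm in $L^2(\mu)$ and for the corresponding operator norm. For an event $\mathsf A$ determined by the trajectory on $[0,t]$, set
\[
P_t^{\mathsf A}\varphi(z):=\E_z[\varphi(Z_t);\mathsf A].
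\]
We use three simple facts. First, the operator norm is monotone on nonnegative kernels. Second, by the Cauchy--Schwarz inequality and the invariance of $\mu$,
\begin{equation}\label{eq:schur}
0\leq Q\leq P_t\ \text{ and }\ Q1\leq\varepsilon\qquad\Longrightarrow\qquad\lVert Q\rVert\leq\sqrt\varepsilon .
\end{equation}
Third, by Lemma~\ref{lem:eq}(i), $\lVert P_t^{\mathsf A}\rVert$ does not change when $\mathsf A$ is replaced by the event that the reversed trajectory lies in $\mathsf A$.

\subsection{Trapped trajectories}

Let $\mathsf T$ be the event that some site is not visited during $[0,t]$. Its probability is close to one for suitable initial states. Nevertheless, it contributes little to the operator norm.

\begin{proposition}\label{pro:trap}
Let $\kappa\geq1$ and $t=500\kappa N^{3/2}$. Then $\lVert P_t^{\mathsf T}\rVert\leq Ce^{-c\kappa}$.
\end{proposition}

\begin{proof}
Extend the heights periodically, and set $D:=h_t-h_0$. Let $N'\in[N,2N)$ be a power of two. A \emph{dyadic interval} is an interval $[lw,(l+1)w]\subseteq[0,N']$, where $l$ is an integer and the length $w$ is a power of two. The \emph{increment} of a function on an interval is the absolute difference of its values at the endpoints. Put
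\[
\delta_w:=\kappa\sqrt N\,(w/N)^{1/4},
\]
and call an interval $I$ of length $w$ \emph{buried} if $\min_Ih_t\geq\max_Ih_0+2\delta_w$. Let $\mathsf F$ be the event that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item there are neighbors $i,j$ with $D(i)>\delta_1$ and $h_t(i)>h_t(j)+\delta_1$;
\item on some buried dyadic interval, of length $w$, the increment of $h_t$ exceeds $2\delta_w$.
\end{enumerate}
Let $\mathsf F^*$ be the event that one of the following holds:
\begin{enumerate}[label=(\alph*$^*$)]
\item there are neighbors $i,j$ with $D(i)>\delta_1$ and $h_0(j)>h_0(i)+\delta_1$;
\item on some buried dyadic interval, of length $w$, the increment of $h_0$ exceeds $2\delta_w$.
\end{enumerate}

\emph{Step 1: For every initial state, $\P(\mathsf T\cap\mathsf F)\leq Ce^{-c\kappa}$.} On $\mathsf T$ we may use the full-space process of Lemma~\ref{lem:patch}. Each edge or interval in (a) and (b) then has a lift in $[X_0-N,X_0+N]$ on which the same condition holds for the full-space heights. There are boundedly many possible lifts.

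For (a), one of the segments of the staircase between $i$ and $j$ that begin within length $t$ of its start must have overshoot at least $\delta_1-|m|$. The expected number of these segments is at most $C(1+t)$. Hence (a) has probability at most $CN(1+t)e^{-c\delta_1}\leq Ce^{-c\kappa}$.

For (b), fix $I=[a,a+w]$, and let $H:=\max_Ih_0$. Consider the right threads from the points $(a,H+(2+l)\delta_w)$, for $0\leq l\leq\lceil t/(w\delta_w)\rceil$. By \eqref{eq:flat}, each of them stays within $\delta_w/2$ of its starting height on $I$, except with total probability
\[
C\Big(2+\frac{t}{w\delta_w}\Big)e^{-c\delta_w/\sqrt w}\leq C(N/w)^{5/4}e^{-c\kappa(N/w)^{1/4}}.
\]
Suppose that they do, and that $I$ is buried. Then $h_t(a)$ is at least the lowest starting height. It is less than the highest one, as otherwise \eqref{eq:lower} would give $\sum_{i\in I}D(i)>t$. By \eqref{eq:upper} and \eqref{eq:lower}, $h_t$ therefore lies between two consecutive threads on $I$, and its increment is at most $2\delta_w$. Summing over the at most $2N/w$ intervals of each dyadic length $w$ gives the claim.

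\emph{Step 2: We have $\mathsf T\subseteq\mathsf F\cup\mathsf F^*$.} Suppose that neither $\mathsf F$ nor $\mathsf F^*$ occurs. Call a dyadic interval \emph{flat} if, on each of its dyadic subintervals (itself included), both $h_0$ and $h_t$ have increment at most $2\delta_v$, where $v$ is the length of the subinterval. On a flat interval of length $w$, each of $h_0$ and $h_t$ has oscillation at most
\[
4\sum_{k\geq0}2^{-k/4}\delta_w\leq26\,\delta_w .
\]
We show by induction on $w$ that a dyadic interval of length $w$ is flat if it contains a site $i$ with $D(i)>400\delta_w$.

Let $w=1$, and let $j$ be the other endpoint. Since (a) and (a$^*$) fail, $h_t(j)\geq h_t(i)-\delta_1$ and $h_0(j)\leq h_0(i)+\delta_1$. Thus $D(j)>\delta_1$, and the same inequalities hold with $i$ and $j$ exchanged. So the interval is flat.

Now let $w\geq2$. A half containing $i$ is flat. Hence $D$ exceeds $400\delta_w-52\delta_{w/2}\geq400\delta_{w/2}$ at the midpoint, and the other half is flat as well. On the whole interval we then have
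\[
\min h_t-\max h_0\geq400\delta_w-104\delta_{w/2}\geq2\delta_w .
\]
So the interval is buried. Since (b) and (b$^*$) fail, it is flat.

By \eqref{eq:clock}, some site has $D\geq t/N=500\kappa\sqrt N>400\delta_{N'}$. So $[0,N']$ is flat, and $D\geq348\delta_{N'}>0$ everywhere. Thus $\mathsf T$ does not occur.

\emph{Step 3: Conclusion.} By Step 1 and \eqref{eq:schur}, $\lVert P_t^{\mathsf T\cap\mathsf F}\rVert\leq Ce^{-c\kappa}$. Reversal turns $\mathsf T\cap\mathsf F^*$ into $\mathsf T\cap\mathsf F$, with the dyadic intervals replaced by their reflections. Step 1 applies to these without change, so $\lVert P_t^{\mathsf T\cap\mathsf F^*}\rVert\leq Ce^{-c\kappa}$. The proposition now follows from Step 2.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

We split the semigroup into a part that maps $L^2$ to $L^\infty$ and a part of small norm. Fix large parameters $K$, $r$ and $\kappa$, to be chosen in this order. Put $t:=500\kappa N^{3/2}$ and $T:=2rt$. Let $M$ be the initial top, and let $\mathsf S$ be the event that the top at time $T$ exceeds $M+K\sqrt N$.

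\emph{The top rises.} Couple the process started from $z$ with one started from $z'\sim\mu$, with equal sums of heights. By Lemma~\ref{lem:eq}(ii), the initial top of the second copy is at most $M+K\sqrt N/2$, except with probability $Ce^{-cK}$. Apply Corollary~\ref{cor:couple} with $j=\lfloor K/(2K_0)\rfloor$. Except with probability $Ce^{-cK}$, the copies meet while the top is at most $M+K\sqrt N$, and on $\mathsf S$ this is before time $T$. Hence, for all $z$ and all measurable sets $\mathcal A$,
\[
P_T^{\mathsf S}(z,\mathcal A)\leq\mu(\mathcal A)+Ce^{-cK}.
\]
Let $R(z,\cdot)$ be the minimum of the measures $P^{\mathsf S}_T(z,\cdot)$ and $\mu$. By \eqref{eq:schur}, we can fix $K$ so that
\begin{equation}\label{eq:part1}
\lVert P_T^{\mathsf S}-R\rVert\leq\tfrac1{20},\qquad\text{while}\qquad\lVert R\varphi\rVert_\infty\leq\lVert\varphi\rVert .
\end{equation}

\emph{The top does not rise.} Divide $[0,T]$ into $2r$ intervals of length $t$. Let $\mathsf C$ be the event that the walker visits every site during each of them. Let $i_0$ be a site with $h_0(i_0)=M$, and let $u$ be opposite to it. A \emph{trial} consists of waiting for a visit to $u$, and then for a visit to $i_0$. On $\mathsf C$, at least $r$ successive trials are completed by time $T$.

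Suppose that the top is at most $M+K\sqrt N$ at the visit to $u$ in a trial. By Lemma~\ref{lem:cross}, it exceeds this level at the end of the trial with conditional probability at least $c_K$. Hence $\P_z(\mathsf C\cap\mathsf S^c)\leq(1-c_K)^r$. By \eqref{eq:schur} and Proposition~\ref{pro:trap},
\begin{equation}\label{eq:part2}
\lVert P_T^{\mathsf S^c}\rVert\leq(1-c_K)^{r/2}+\sum_{l=1}^{2r}\lVert P_{(l-1)t}P_t^{\mathsf T}P_{T-lt}\rVert\leq(1-c_K)^{r/2}+2rCe^{-c\kappa}\leq\tfrac1{10},
\end{equation}
if first $r$ and then $\kappa$ are chosen large.

\emph{Conclusion.} Let $\Pi\varphi:=\int\varphi\,d\mu$. By \eqref{eq:part1}, Theorem~\ref{thm:B} and Lemma~\ref{lem:eq}(ii),
\[
\lVert(P_T-\Pi)R\rVert\leq2\Big(\int d_z(T)^2\,\mu(dz)\Big)^{1/2}\leq\tfrac1{20}
\]
for $\kappa$ large. Since $P_{2T}-\Pi=(P_T-\Pi)P_T$, the bounds \eqref{eq:part1} and \eqref{eq:part2} give $\lVert P_{2T}-\Pi\rVert\leq\frac15$. Therefore $\trel\leq2T\leq CN^{3/2}$. By submultiplicativity, all correlations at time $s$ are at most $5^{-\lfloor s/(2T)\rfloor}$, which bounds the autocorrelation time.

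For the lower bounds, Lemma~\ref{lem:eq}(iii) gives $\lVert\varphi_0\rVert\geq cN^{3/2}$. By \eqref{eq:slow},
\[
\mathrm{Corr}_\mu(\varphi_0(Z_0),\varphi_0(Z_s))\geq1-s/\lVert\varphi_0\rVert .
\]
This is at least $1/2$ for $s\leq cN^{3/2}/2$, which proves both lower bounds. \qed

\subsection{A slow mode of the lifted TASEP}

We end by explaining why Theorem~\ref{thm:A} is compatible with the time scale $N^2$ found in \cite{EK}. The lifted TASEP has $N$ particles on $\Z/L\Z$, one of which is active. In each step, the active particle first moves one site forward if that site is empty; otherwise the activity passes to the particle in front. Then, with probability $\alpha$, the activity passes to the particle behind. The uniform measure is invariant \cite{EK}. We define $\trel$ as before, counting steps.

\begin{proposition}\label{pro:lifted}
If $L\geq2N$ is a multiple of $N$, then $\trel\geq N^2/100$ for every $\alpha\in[0,1]$.
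\end{proposition}

\begin{proof}
Describe a state by increasing positions $(x_j)_{j\in\Z}$ with $x_{j+N}=x_j+L$, and by the label $I\in\Z$ of the active particle. Let $S:=x_1+\dots+x_N$, and set
\[
\chi:=\exp\Big(2\pi\mathrm i\Big(\frac{S+I}{N}+\frac{S}{NL}\Big)\Big).
\]
Different descriptions of a state are related by the maps $I\mapsto I+N$ and $(S,I)\mapsto(S+L,I-1)$. Both preserve $\chi$, so $\chi$ is a function of the state. A rotation by one site multiplies $\chi$ by $e^{2\pi\mathrm i/L}$, so $\chi$ has mean zero.

In $t$ steps, $S+I$ increases by a Binomial$(t,1-\alpha)$ variable, and $S$ increases by at most $t$. Hence the autocorrelation of $\chi$ has modulus at least $1-\pi\sqrt t/N-2\pi t/(NL)$. This exceeds $1/e$ for $t\leq N^2/100$.
\end{proof}

This observable relies on the lattice and on counting collisions as time steps. By Theorem~\ref{thm:A}, no observable of $Z_t$ is this slow.

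\appendix

\section{Finite speed of propagation for the full-space event chain}\label{sec:app}

\begin{proof}[Proof of Proposition~\ref{pro:speed}]
Shift the labels so that $a=0$, and let $(y_i)$ be the right thread from $(0,h_0(0))$. The staircases $\Gamma_0,\dots,\Gamma_{b-1}$ start upward. Hence, for $0<i<b$, almost surely $y_i>h_0(i)$, and $y_i$ is regular by Lemma~\ref{lem:edge}(iii). When the walker first visits $0$, the first segment of $\Gamma_0$ is complete, so $h(1)=y_1$. By \eqref{eq:lower}, $h(b)\geq y_b$ at that time. It therefore suffices to show that
\begin{equation}\label{eq:goal}
\P\big(y_b\geq M+K\sqrt N\big)\geq c_K .
\end{equation}

In case (H), the vertical segments of a staircase from $(p,q)$ end at the points of a rate one Poisson process on $(q,\infty)$. For an upward start, $\Phi(x)$ is the first point above $\max(q,x-1)$. So the right thread dominates an $f$-walk. For the mirror statement, the start is rightward. The abscissa at ordinate $y$ is then $1$ plus the last Poisson point below $y$, or $1+q$ if there is none. So the left thread dominates a walk with increments of density $f(-\,\cdot)$. In both situations, \eqref{eq:goal} follows from the central limit theorem.

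We turn to case (S), which is closed under mirroring. Here the thread may have a downward drift near the initial profile. We show that this cannot drag it far.

\emph{Step 1: Estimates for two steps.} Let $J:=\lfloor N/50\rfloor$. For $0\leq j\leq J$, set
\[
Y_j:=y_{2j},\qquad\beta_j:=\max(h_0(2j),h_0(2j+1)).
\]
Write $\P_j$ and $\E_j$ for conditioning on $y_0,\dots,y_{2j}$. For $j<J$, two applications of Lemma~\ref{lem:edge}(ii) and (iii) give
\begin{align}
\E_j[Y_{j+1}-Y_j]&\geq-Ce^{-c(Y_j-\max(\beta_j,\beta_{j+1}))},\label{eq:bias}\\
\P_j\big(Y_{j+1}>\max(Y_j,\beta_j,\beta_{j+1})+r\big)&\leq Ce^{-cr}.\label{eq:tail}
\end{align}
For \eqref{eq:bias}, we use that $\E_j[e^{-c(y_{2j+1}-Y_j)}]\leq C$ when $c$ is small. We also claim that
\begin{equation}\label{eq:ell}
\P_j\big(Y_{j+1}\geq\max(Y_j,\beta_j)+2\big)\geq c .
\end{equation}
By Lemma~\ref{lem:edge}(iii), we can fix $r_0$ so that a single step loses at most $r_0$ with probability at least $1/2$. Since $f>0$, Lemma~\ref{lem:edge}(i) gives $r_1$ so that, if $Y_j\geq\beta_j+r_1$, the first step gains at least $r_0+2$ with probability at least $c$. This proves \eqref{eq:ell} for such $Y_j$.

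If $Y_j<\beta_j+r_1$, choose $i\in\{2j,2j+1\}$ with $h_0(i)=\beta_j$. With probability at least $c$, the first segment of $\Gamma_i$ ends at a gap of at least $r_0+r_1+2$. Then
\[
y_{i+1}\geq\Phi_i(h_0(i))\geq\beta_j+r_0+r_1+2 .
\]
At most one step remains, and \eqref{eq:ell} follows.

\emph{Step 2: An envelope of the initial profile.} Let $\lambda:=(2K+2)\sqrt N/J$, and define
\[
E_j:=\max\Big(\beta_0-\sqrt N,\ \max_{j\leq i\leq J}(\beta_i-\lambda i)\Big),\qquad
\Delta_j:=E_j-E_{j+1}\geq0,\qquad s_j:=Y_j-\lambda j-E_j .
\]
We have $\beta_0\leq E_0\leq M$ and $E_J=\beta_0-\sqrt N$. Hence
\begin{equation}\label{eq:kicks}
\sqrt N\leq\sum_{j<J}\Delta_j\leq(K+1)\sqrt N .
\end{equation}
Also, $s_0\leq0$, and $\Delta_j>0$ implies $E_j=\beta_j-\lambda j$. Set
\[
W_j:=\min\big(Y_{j+1}-\lambda(j+1)-E_j,\ \sqrt N\big),\qquad\hat s_{j+1}:=W_j+\Delta_j,\qquad \hat s_0:=s_0 .
\]
Then $\hat s_{j+1}\leq(K+2)\sqrt N$, and $\hat s_{j+1}=s_{j+1}$ unless both are at least $\sqrt N$.

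Suppose that $s_j\leq\sqrt N/2$. Since $\max(\beta_j,\beta_{j+1})\leq E_j+\lambda(j+1)$, the bound \eqref{eq:tail} shows that the truncation in $W_j$ lowers the mean by at most $Ce^{-c\sqrt N}\leq\lambda$. By \eqref{eq:bias} and \eqref{eq:ell}, there are $C_1,\gamma,\rho>0$, depending only on $U$, such that
\begin{equation}\label{eq:W}
\E_j[W_j-s_j]\geq-C_1(\lambda+e^{-\gamma s_j}),\qquad
\P_j\big(W_j\geq\max(s_j,\beta_j-\lambda j-E_j)+1\big)\geq\rho .
\end{equation}

\emph{Step 3: A submartingale.} For $\Lambda\geq1$, let
\[
\psi(s):=\int_{-\infty}^s\exp\big(\Lambda(\lambda x-\gamma^{-1}e^{-\gamma x})\big)\,dx .
\]
This function is positive, increasing and convex, with $\psi''(s)=\Lambda(\lambda+e^{-\gamma s})\psi'(s)$. Convexity gives
\[
\psi(W_j)\geq\psi(s_j)+\psi'(s_j)(W_j-s_j)+\tfrac12\Lambda e^{-\gamma}(\lambda+e^{-\gamma s_j})\psi'(s_j)\mathbf 1_{\{W_j\geq s_j+1\}} .
\]
Fix $\Lambda\geq2C_1e^\gamma/\rho$. Then \eqref{eq:W} yields $\E_j[\psi(W_j)]\geq\psi(s_j)$. If $\Delta_j>0$, then \eqref{eq:W} also shows that $W_j\geq0$ with probability at least $\rho$. Therefore, on $\{s_j\leq\sqrt N/2\}$,
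\[
\E_j[\psi(\hat s_{j+1})]\geq\psi(s_j)+\rho\,\psi'(0)\Delta_j ,
\]
where $\psi'(0)=e^{-\Lambda/\gamma}$ does not depend on $N$.

For $\theta\in(0,1/2)$, let $\sigma$ be the first $j\leq J$ with $s_j\geq\theta\sqrt N$, and let $\sigma=\infty$ if there is none. Summing the last display up to time $\sigma\wedge J$ and using \eqref{eq:kicks}, we obtain
\[
\rho\,\psi'(0)\sqrt N\,\P(\sigma>J)\leq\E[\psi(\hat s_{\sigma\wedge J})]\leq\psi(\theta\sqrt N)+\psi\big((K+2)\sqrt N\big)\,\P(\sigma\leq J).
\]
Since $\lambda\sqrt N\leq C_K$, we have $\psi(s)\leq C_K(1+s)$ for $0\leq s\leq(K+2)\sqrt N$. Choosing $\theta$ small in terms of $K$ gives $\P(\sigma\leq J)\geq c_K$.

\emph{Step 4: Free motion.} On $\{\sigma\leq J\}$, consider the line $\ell(i):=E_\sigma+\lambda i/2$. For $i\geq2J$,
\[
\ell(i)\geq\beta_0-\sqrt N+\lambda J\geq M+K\sqrt N .
\]
Together with the definition of $E_\sigma$, this shows that $h_0\leq\ell$ on $[2\sigma,b]$. At site $2\sigma$, the thread is at least $\theta\sqrt N$ above $\ell$.

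The slope of $\ell$ is at most $C_K/\sqrt N$. By Donsker's theorem, an $f$-walk started from $y_{2\sigma}$ stays at least $\theta\sqrt N/2$ above $\ell$ for $N$ steps with probability at least $c_K$. By \eqref{eq:free}, the probability that this happens but the thread does not follow the walk up to site $b$ is at most $CNe^{-c\theta\sqrt N}$. Hence $y_b\geq\ell(b)\geq M+K\sqrt N$ with probability at least $c_K$. This proves \eqref{eq:goal}.
\end{proof}

\end{document}
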